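# Interface Width on Hierarchical Lattices: Sharp Bounds, Exact Exponents and Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a directed interface on a layered lattice whose couplings form a hierarchical sequence of base $\nu$. For every monotone sequence and every starting height, we determine all moments of the displacement, and the return probability, up to constants that do not depend on the couplings. A global analysis of the renormalization flow then gives the wandering exponent in closed form, for every base and for all asymptotically geometric sequences. The exponent takes every value in $[0,1/2]$. On the Huberman–Kerszberg lattice this proves the exponents predicted by Iglói and Szalma, and it resolves their jump at the homogeneous point into a crossover. We also show that the return and wandering exponents agree after averaging over heights, but not at a typical height.

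## I. Introduction

Media with barriers on infinitely many scales are among the few inhomogeneous systems whose long-distance behavior can be computed. The standard example is the sequence $0102010301020104\ldots$ of Huberman and Kerszberg (HK) [1], which has an analogue in every base $\nu$ [2]. Anomalous diffusion over such barriers has been treated by renormalization [3,4]. For a Schrödinger operator with a hierarchical potential, Livi, Maritan and Ruffo [5] predicted a change of band-edge scaling when the hierarchical parameter passes $1/2$, and Kunz, Livi and Sütő [6] studied the spectrum rigorously. Owhadi [7] proved slow diffusion for a prescribed multiscale drift. For an interface the drift is not prescribed, since it comes from an unknown ground state.

The effect of layering on an interface is usually estimated with Luck's criterion [8]. It makes Fibonacci layers marginal, as found in [9], and HK layers relevant, with crossover exponent $\Phi=1/2$.

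Iglói and Szalma [10] calculated the wandering exponent $w(R)$ for HK weights with ratio $R$, in bases 2 and 3, and found that it jumps at $R=1$. Their method was developed in [11,12], and the decimation for a general base appears in [12]. These works linearize a renormalization group (RG) transformation at a fixed point. The flow to that point is not proved, and the width is inferred from the spectral gap by a scaling hypothesis. We know of no earlier rigorous result on the width in this model.

Here we estimate the interface measure directly.

- Theorem 1 determines the width and the return probability for *any* monotone hierarchical sequence, in terms of one trace per level.
- Theorem 2 evaluates the exponent in every base and locates a transition between normal and anomalous wandering.
- Theorem 3 gives the HK width up to constants, uniformly as $R\to1$.
- Theorem 4 shows how the relation $\gamma=w$ between the return and wandering exponents fails at individual heights.

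Section II defines the model. Section III contains the transfer matrix estimates and Section IV the RG calculation. Section V discusses the results.

## II. Formalism

Fix an integer $\nu\ge2$, and let $v(h)$ be the largest $n$ such that $\nu^n$ divides $h$. As in [10], the interface is a directed walk with steps $\pm1$. On the heights $h=1,2,\ldots$ its transfer matrix has the nonzero elements

$$T_{h,h+1}=T_{h+1,h}=\epsilon_{v(h)},\qquad \epsilon_0\ge\epsilon_1\ge\cdots>0. \tag{1}$$

The HK lattice has $\epsilon_n=\epsilon_0R^n$. We rescale the weights so that $\|T\|=1$; then $1/2\le\epsilon_0\le1$.

A *block of level* $n$ is an interval $\{i\nu^n+1,\ldots,(i+1)\nu^n\}$, and $B_n(h)$ is the one containing $h$. All blocks of level $n$ carry the same reflection-symmetric matrix $T_n$. By the Perron–Frobenius theorem, the restriction of $T$ to a finite interval has norm less than 1. Put

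$$\tau_n=\operatorname{Tr}(1-T_n)^{-1}. \tag{2}$$

This is a sum over closed paths, so $\tau_0=1$ and $\tau_{n+1}\ge\nu\tau_n$. To a length $x\ge1$ we assign the level $n=n(x)$ and the scale $\ell=\ell(x)$ defined by

$$\tau_n\le x<\tau_{n+1},\qquad \ell=\nu^n. \tag{3}$$

Let $\psi$ solve $T\psi=\psi$ with $\psi(1)=1$. It is positive, because $\psi(h+1)$ is a positive multiple of the determinant of $1-T$ on $[1,h]$. Write $m_\kappa(W)=\sum_{k\in W}\psi(k)^\kappa$ for $\kappa=1,2$, and $m=m_2$. For an interface of length $x$ started at $h$, consider the endpoint distributions

$$\mathsf P_\kappa(k)=\frac{\psi(k)^\kappa H_x(h,k)}{Z_\kappa},\qquad H_x(h,k)=\frac{T^x(h,k)}{\psi(h)\psi(k)}, \tag{4}$$

where $Z_\kappa$ is the normalization. For $\kappa=1$ the end is free. For $\kappa=2$ we have $Z_2=1$ and obtain the Markov chain $X_t$ with transition probabilities $T_{h,k}\psi(k)/\psi(h)$. This chain describes a piece of an infinitely long interface (see Sec. V).

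We write $F\asymp F'$ when $F/F'$ lies between two positive constants.

**Theorem 1.** *For every sequence (1), all $h,x\ge1$, $\kappa\in\{1,2\}$ and $A,s>0$,*

$$\mathsf P_\kappa(k)\le C_A\,e^{-A|k-h|/\ell}\,\frac{\psi(k)^\kappa}{m_\kappa(B_n(h))}, \tag{5}$$

$$\sum_k(1+|k-h|)^s\,\mathsf P_\kappa(k)\asymp\ell^s, \tag{6}$$

$$\mathsf P_\kappa(h)\asymp\frac{\psi(h)^\kappa}{m_\kappa(B_n(h))}\qquad(x\text{ even}). \tag{7}$$

*The constants depend only on $\nu$, $A$ and $s$.*

Thus $\ell(x)$ is the width of the interface. The wandering exponent is $w=\lim\log\ell(x)/\log x$, when this limit exists.

## III. Study of the Transfer Matrix

We follow the usual route from volume and exit-time estimates to heat kernel bounds [13]. The main new input is Lemma 1, which controls $\psi$ without computing it. Throughout this section, constants depend only on $\nu$ and on the parameters shown as subscripts.

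### A. The ground state

Fix a level $n$ and put $L=\nu^n$ and $G=(1-T_n)^{-1}$. Define

$$g=G(1,1)=G(L,L),\qquad f=G(1,L),\qquad a=\epsilon_ng,\qquad b=\epsilon_nf.$$

On a block $[c+1,c+L]$ we have

$$\psi(c+i)=J\,G(1,i)+J'\,G(L,i), \tag{8}$$

where $J=T_{c,c+1}\psi(c)$ and $J'=T_{c+L,c+L+1}\psi(c+L+1)$, with $J=0$ if $c=0$.

**Lemma 1.** *At every level,*

$$0<b\le a<1\le a+b. \tag{9}$$

*Adjacent blocks $B,B'$ of the same level satisfy $m_\kappa(B')\le16\,m_\kappa(B)$.*

*Proof.* Positive definiteness of $G$ gives $b\le a$.

Suppose $a+b<1$. This inequality persists when $G$ is replaced by $(\lambda-T_n)^{-1}$ with $\lambda$ slightly below 1. Place the positive function $\phi=(\lambda-T_n)^{-1}(\delta_1+\delta_L)$ on every block. Its end values are $g+f$, and bonds between blocks have weight at most $\epsilon_n$. Hence $T\phi\le\lambda\phi$, and the Schur test gives $\|T\|\le\lambda<1$, a contradiction. So $a+b\ge1$, and in particular $a\ge1/2$.

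Now let $v(h)=n$, and let $J,J'$ refer to the block $[h+1,h+L]$. Applying (8) on both sides of the bond $(h,h+1)$ gives

$$\psi(h)\ge a\psi(h+1),\qquad \psi(h+1)=a\psi(h)+fJ'.$$

Since $J'>0$, we get $a<1$. We also get $fJ'\le(1-a^2)\psi(h+1)\le2b\,\psi(h+1)$ and $\psi(h)\le2\psi(h+1)$. Thus both $J$ and $J'$ are at most $2\epsilon_n\psi(h+1)$, and for $1\le i\le L$,

$$\psi(h+i)\le2\epsilon_n\psi(h+1)\,[G(1,i)+G(L,i)],\qquad \psi(h+1-i)\ge\epsilon_n\psi(h+1)\,G(1,i).$$

The mirror inequalities follow in the same way. Summing $\kappa$-th powers shows that the two level-$n$ blocks meeting at this bond have a mass ratio of at most $4^\kappa$.

The ratio $G(L,i)/G(1,i)$ increases with $i$, by constancy of the Wronskian, and is inverted by reflection. It is therefore at most 1 for $i\le L/2$, and there $\psi(h+i)\le4\psi(h+1-i)$. This covers the blocks of lower level that meet at the same bond. ∎

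Let $B$ be a block and $B^+$ the block of the next level containing it. With $D=\nu16^\nu$, Lemma 1 gives

$$\frac1D\le\frac{m_\kappa(B)}{m_\kappa(B^+)}\le\frac{16}{17},\qquad m_\kappa(B_n(k))\le16^{1+|k-h|/\nu^n}m_\kappa(B_n(h)). \tag{10}$$

Consequently, if $j\le n$ and $W$ is an interval of at most $\nu^j$ sites within distance $d\nu^n$ of $h$, then

$$m_\kappa(W)\le C_d\,(16/17)^{n-j}\,m_\kappa(B_n(h)). \tag{11}$$

### B. Passage times

**Lemma 2.** *(i) The mean exit time of $X$ from an interval of at most $\nu^j$ sites is at most $\tau_{j+1}$.*

*(ii) If $t<\tau_{n+1}$, then $\operatorname{Prob}_h(|X_t-h|\ge d\nu^n)\le C_Ae^{-Ad}$ for all $A,d>0$.*

*Proof.* (i) Call the interval $I$. The expected number of visits to $k$ before exit is largest when the chain starts at $k$, and then equals $(1-T_I)^{-1}(k,k)$. So the mean exit time is at most $\operatorname{Tr}(1-T_I)^{-1}$. The interval lies in two adjacent level-$j$ blocks. Raising the bond between them to $\epsilon_j$ increases the trace and turns $I$ into part of a level-$(j+1)$ block.

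(ii) Let $\sigma$ be the time needed to go from the first site of a level-$(n+1)$ block to the site just beyond its last one. Split the path at its last entry into the block. The final piece crosses inside the block. Its weight, discounted by $e^{-z}$ per step, is proportional to the corner element of $(e^z-T_{n+1})^{-1}$, hence to $1/\det(e^z-T_{n+1})$. The discounted weight of the initial piece does not increase with $z\ge0$. With $\lambda_i$ the eigenvalues of $T_{n+1}$, we obtain

$$\mathbb E\,e^{-z\sigma}\le\prod_i\Big(1+\frac{e^z-1}{1-\lambda_i}\Big)^{-1}\le\frac1{1+z\tau_{n+1}}.$$

The same bound holds for downward passages. A displacement $d\nu^n$ requires at least $d/\nu-2$ successive passages. By the strong Markov property, its probability is at most $2e^{zt}(1+z\tau_{n+1})^{2-d/\nu}$. Choose $z=e^{\nu A}/\tau_{n+1}$. ∎

### C. The diagonal bound

We use the spectral representation of a Jacobi matrix [14]. Let $\omega$ be the spectral measure of $T$ at site 1. Let $\psi_\mu$ solve $T\psi_\mu=\mu\psi_\mu$ with $\psi_\mu(1)=1$, and put $F_\mu=\psi_\mu/\psi$. Then

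$$H_t(h,k)=\int\mu^tF_\mu(h)F_\mu(k)\,d\omega(\mu).$$

The measure $F_\mu(h)^2d\omega$ is even in $\mu$ and has mass $1/\psi(h)^2$.

**Lemma 3.** *For $t\ge\lfloor\tau_n/2\rfloor$,*

$$H_t(h,k)\le C\,[m(B_n(h))\,m(B_n(k))]^{-1/2}.$$

*Proof.* Put $N_h(\delta)=\int_{\mu\ge1-\delta}F_\mu(h)^2d\omega$ and $\delta_j=1/(2\tau_{j+3})$.

First we find a good site in each level-$j$ block $B$. Let $\Gamma=(1+\delta_j-T)^{-1}$. Deleting a site $c$ lowers $\Gamma(k,k)$ by $\Gamma(k,c)^2/\Gamma(c,c)$. The sum of these terms over $k$ is at most $\|\Gamma\|\le1/\delta_j$. Deleting the neighbors of $B$ one after the other therefore gives

$$\sum_{k\in B}\psi(k)^2N_k(\delta_j)\le2\delta_j\sum_{k\in B}\Gamma(k,k)\le2\delta_j(\tau_j+2/\delta_j)\le6.$$

So some $k\in B$ has $N_k(\delta_j)\le6/m(B)$.

Choose such sites $k_\pm$ in the two blocks adjacent to $B_j(h)$, or only $k_+$ if there is no lower block. The interval $I\ni h$ that they bound has at most $\nu^{j+2}$ sites. If $\sigma$ is its exit time, optional stopping gives

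$$F_\mu(X_0)=\mathbb E\,F_\mu(X_\sigma)+(1-\mu)\,\mathbb E\sum_{t<\sigma}F_\mu(X_t).$$

For $0\le1-\mu\le\delta_j$, Lemma 2(i) bounds the last term in modulus by $\frac12\max_I|F_\mu|$. Thus $|F_\mu(h)|\le2\max_\pm|F_\mu(k_\pm)|$. With Lemma 1, this yields

$$N_h(\delta_j)\le C/m(B_j(h))\le CD^{n-j}/m(B_n(h)),\qquad j\le n.$$

For $n\ge1$ we have $t\ge\tau_n/4$, so $t\delta_j\ge\nu^{n-j-3}/8$ whenever $j\le n-3$. Split the range of $1-|\mu|$ at $\delta_n,\ldots,\delta_0$, and use the total mass on the last piece. This gives

$$\int|\mu|^tF_\mu(h)^2d\omega\le\frac{C}{m(B_n(h))}\Big(1+\sum_{i\ge0}D^ie^{-c\nu^i}\Big).$$

The series converges. For $n=0$ the total mass gives the same bound. The Cauchy–Schwarz inequality completes the proof. ∎

### D. Proof of Theorem 1

Write $x=t_1+t_2$ with $t_1,t_2\ge\lfloor x/2\rfloor$, so that

$$H_x(h,k)=\sum_lH_{t_1}(h,l)\,\psi(l)^2\,H_{t_2}(l,k).$$

Consider first the terms with $|l-h|\ge|h-k|/2$. Lemma 3 and (10) bound them by

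$$C\operatorname{Prob}_h(X_{t_1}=l)\,16^{2|l-h|/\ell}\big/m(B_n(h)),$$

and Lemma 2(ii), whose rate is arbitrary, controls their sum. The remaining terms have $|l-k|\ge|h-k|/2$ and are treated symmetrically. Using (10) once more,

$$H_x(h,k)\le C_A\,e^{-A|h-k|/\ell}\big/m(B_n(h)). \tag{12}$$

Next we show that

$$Z_\kappa\asymp m_\kappa(B_n(h))/m(B_n(h)). \tag{13}$$

The upper bound follows from (10) and (12). The lower bound is needed only for $\kappa=1$.

On the accessible parity class, $H_x(h,\cdot)$ is unimodal (compare [15]). Indeed, $H_{t+1}(h,k)$ is a convex combination of $H_t(h,k\pm1)$, and inserting intermediate values or passing to a subsequence preserves unimodality.

By Lemma 2(ii) there is an interval $U=\{k:|k-h|\le d_0\ell\}$, with $d_0$ depending only on $\nu$, that contains $X_t$ with probability at least $1/2$ for each $t\le x$. It satisfies $m(U)\le Cm(B_n(h))$. The set

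$$W=\{k\in U:\ H_x(h,k)\ge1/(4m(U))\}$$

contains $X_x$ with probability at least $1/4$. By (12), $m(W)\ge c\,m(B_n(h))$.

By unimodality, $W$ is a full parity class of an interval $\overline W$. By (11), $\overline W$ contains a block of level $\max(0,n-i_0)$, with $i_0$ depending only on $\nu$. Then (10), and Lemma 1 at level 0, give $m_1(W)\ge c\,m_1(\overline W)\ge c'\,m_1(B_n(h))$. Since $Z_1\ge m_1(W)/(4m(U))$, (13) follows.

Equations (12) and (13) give (5), and with (10) the upper bound in (6). By (5) and (11), there is a fixed $i$ such that the event $|k-h|<\nu^{n-i}/2$ has probability at most $1/2$ when $n\ge i$. This gives the lower bound in (6), which is trivial when $n<i$.

Finally, for even $x$ the Cauchy–Schwarz inequality gives

$$H_x(h,h)=\sum_lH_{x/2}(h,l)^2\psi(l)^2\ge\frac1{4m(U)}.$$

Together with (12) and (13), this proves (7). ∎

## IV. Renormalization Group Calculation

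It remains to determine how $\tau_n$ grows.

### A. The recursion

Let $r_n=\epsilon_{n+1}/\epsilon_n$, and at level $n$ put $p_n=1/b$ and $q_n=a/b$. By (9),

$$1\le q_n<p_n\le q_n+1.$$

According to (8), a block maps its first value and $J/\epsilon_n$ to $J'/\epsilon_n$ and its last value by the matrix

$$M_n=\begin{pmatrix}p_n&-q_n\\ q_n&(1-q_n^2)/p_n\end{pmatrix},\qquad\det M_n=1.$$

For blocks joined by bonds $\epsilon_n$ these matrices multiply. The trace $y_n=(1+b^2-a^2)/b$ lies in $(0,2]$ by (9), and we write $y_n=2\cos\theta_n$. For $k\le\nu$, the lower left element $q_n\sin k\theta_n/\sin\theta_n$ of $M_n^k$ is a ratio of positive Green functions. Hence $0\le\theta_n<\pi/\nu$.

Introduce the following polynomials in $y=2\cos\theta$:

$$S=\frac{\sin\nu\theta}{\sin\theta},\qquad\tilde S=\frac{\sin(\nu-1)\theta}{\sin\theta},\qquad V=2\cos\nu\theta.$$

For $0\le\theta<\pi/\nu$, the functions $S$ and $V$ increase with $y$, and $V'=\nu S$. The ratio $\tilde S/S$ decreases, since it is a diagonal resolvent element of a homogeneous chain. From $M_n^\nu=SM_n-\tilde S$ and $\operatorname{Tr}M_n^\nu=V$ we read off

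$$r_np_{n+1}=p_nS(y_n)-\tilde S(y_n),\qquad q_{n+1}=q_nS(y_n),\qquad y_{n+1}=r_nV(y_n)+u_{n+1}, \tag{14}$$

where $u_{n+1}=(1-r_n^2)p_{n+1}$.

These identities also hold with $G=(\lambda-T_n)^{-1}$. Let a dot denote $\partial_\lambda$ at $\lambda=1$. Since $p_n$ is proportional to $\det(\lambda-T_n)$, we have $\dot p_n=\tau_np_n$. Differentiating (14) gives

$$\tau_{n+1}=\alpha_n\tau_n+\beta_n\dot y_n,\qquad\dot y_{n+1}=r_n\nu S(y_n)\,\dot y_n+u_{n+1}\tau_{n+1}, \tag{15}$$

$$\alpha_n=\frac{p_nS}{p_nS-\tilde S}\ge1,\qquad\beta_n=\frac{p_nS'-\tilde S'}{p_nS-\tilde S}\ge\frac{S'}{S}>0.$$

The initial values are $\tau_0=1$ and $\dot y_0=1/\epsilon_0$, so $\tau_n$ and $\dot y_n$ stay positive.

### B. The wandering exponent

We consider two classes of sequences.

- **Class I:** $r_n\to R\in(0,1)$. Here we set $\rho=1$.
- **Class II:** $r_n<1$, $r_n\to R=1$, and $(1-r_{n+1})/(1-r_n)\to\rho\in[0,1]$.

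Class I contains the HK lattice. Class II contains $\epsilon_n\propto1+c\rho^n$ with $c>0$ and $0<\rho<1$. It also contains all negative powers of $n+1$, for which $\rho=1$.

For $\rho>1/\nu$, let $\theta\in(0,\pi/(\nu+1)]$ solve $\sin\nu\theta/\sin\theta=1/\rho$. In class I this means $\theta=\pi/(\nu+1)$. Define

$$\Sigma=\frac{\nu+1}{2\sin^2\theta}\Big(R+\frac1R+2\cos^2\theta\Big)\qquad\text{(class I)}, \tag{16}$$

$$\Sigma=1+\frac\nu\rho+\frac{(\cos\theta-\cos\nu\theta)(\cot\theta-\nu\cot\nu\theta)}{\sin\theta}\qquad\text{(class II)}. \tag{17}$$

**Theorem 2.** *In class I, and in class II with $\rho>1/\nu$,*

$$w=\frac{\log\nu}{\log\Lambda}<\frac12,\qquad\Lambda=\frac\Sigma2+\sqrt{\frac{\Sigma^2}4-\frac\nu\rho}. \tag{18}$$

*In class II with $\rho\le1/\nu$, $w=1/2$. If $r_n\to0$, then $w=0$.*

We first prove that the flow reaches its fixed point. Put $y^*=2\cos\theta$ and $u^*=y^*-RV(y^*)$.

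**Lemma 4.** *In both classes, $(u_n,y_n)\to(u^*,y^*)$ if $\rho>1/\nu$, and $(u_n,y_n)\to(0,2)$ otherwise.*

*Proof.* Put $\rho_n=(1-r_n^2)/(1-r_{n-1}^2)$, which tends to $\rho$, and $Q_n=(1-r_{n-1}^2)q_n$. For large $n$,

$$Q_n<u_n\le2Q_n,\qquad u_n\le4,\qquad Q_{n+1}=\rho_nS(y_n)Q_n.$$

Since $1-r_n\le u_{n+1}$, (14) gives $|y_{n+1}-V(y_n)|\le3u_{n+1}$. The angles $\theta_{n+1}$ and $\nu\theta_n$ lie in $[0,\pi]$, so $\nu\theta_n\le\theta_{n+1}+C\sqrt{u_{n+1}}$. Iteration gives $\theta_n\le C\sum_{k\ge1}\nu^{-k}\sqrt{u_{n+k}}$. Once $\rho_j\le3/2$, we have $u_{n+k}\le2(3\nu/2)^{k-1}Q_{n+1}$. Therefore

$$2-y_n\le CQ_{n+1}. \tag{19}$$

If $\rho>1/\nu$, a small value of $Q_{n+1}$ thus forces $\rho_nS(y_n)>1$. Hence there is $\delta>0$ such that, for large $n$,

$$Q_{n+1}\ge\min(\delta,Q_n). \tag{20}$$

By compactness, every limit point of $(u_n,y_n,Q_n)$ lies on a bounded orbit, indexed by $j\in\mathbb Z$, of the limiting recursion

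$$u_+=\Psi(u,y):=\frac{\rho uS(y)-(1-R^2)\tilde S(y)}R,\qquad y_+=RV(y)+u_+,\qquad Q_+=\rho S(y)Q. \tag{21}$$

On this orbit $2\cos(\pi/\nu)\le y\le2$, $Q\le u\le2Q$, and

$$Q^2=u^2-(1-R^2)uy+(1-R^2)^2. \tag{22}$$

*Case $\rho\le1/\nu$.* Here $Q$ does not increase along the orbit. If its limit as $j\to-\infty$ were positive, then $\rho S(y)\to1$. This forces $y\to2$, and hence $u_+=y_+-V(y)\to0$, contradicting $u\ge Q$. So $Q_n\to0$, and (19) gives $y_n\to2$.

*Case $\rho>1/\nu$.* By (20), $Q$ is bounded away from zero. The point $(u^*,y^*)$ is fixed; in class I this uses $\tilde S(y^*)=y^*=-V(y^*)$. With $\hat u=u-u^*$ and $\hat y=y-y^*$,

$$\hat u_+=\hat u/R+[\Psi(u,y)-\Psi(u,y^*)],\qquad\hat y_+-\hat u_+=R\,[V(y)-V(y^*)]. \tag{23}$$

The function $\Psi(u,\cdot)$ is strictly increasing from any point at which it is positive. We now use an order argument familiar from planar monotone maps [16].

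Suppose that $\hat u,\hat y\ge0$ at some step, not both zero. By (23), from the next step on $\hat u$ is positive and nondecreasing, and $\hat y\ge\hat u$. Then $Q$ grows exponentially, which is impossible. In the same way, $\hat u,\hat y\le0$, not both zero, makes $Q$ decay exponentially. So $\hat u\hat y<0$ at every step at which the orbit is not at the fixed point.

The second identity in (23) now shows that $\hat y_+$ has the sign of $\hat y$. If this sign were nonzero, $Q$ would be strictly monotone, with positive limits as $j\to\pm\infty$. At both ends we would then have $y\to y^*$, and hence $u\to u^*$. By (22) the two limits of $Q$ would be equal, a contradiction. So the orbit is the fixed point. ∎

*Proof of Theorem 2.* Let $\rho>1/\nu$. By Lemma 4, the matrix of the linear recursion (15) converges to the positive matrix

$$\begin{pmatrix}1/R&\beta\\ u^*/R&R\nu/\rho+u^*\beta\end{pmatrix},\qquad\beta=\lim\beta_n, \tag{24}$$

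whose determinant is $\nu/\rho$.

In class II, $p_n\to\infty$ and $\beta=S'/S$, so the trace is (17). In class I, $p_n\to p^*=y^*/(1-R)$ and $u^*\beta=(1-R^2)(p^*S'-\tilde S')/R$, where

$$S'=\frac{(\nu+1)\cos\theta}{2\sin^2\theta},\qquad\tilde S'=\frac{\nu+1}{2\sin^2\theta}-\nu.$$

This gives the trace (16). In both classes, entrywise comparison with multiples of (24) yields $\tau_n^{1/n}\to\Lambda$. Then (3) gives the value of $w$.

To prove $\Lambda>\nu^2$ in class II, regard $S$, $u=y-V(y)$ and

$$\beta=S'/S=\sum_{k=1}^{\nu-1}\frac1{y-2\cos(k\pi/\nu)}$$

as functions of $\zeta=2-y$. The characteristic polynomial of (24), evaluated at $\nu^2$, equals $-\nu^2E$, where

$$E=u\beta-(\nu^2-1)(1-S/\nu).$$

The Cauchy–Schwarz inequality gives $d\beta/d\zeta\ge\beta^2/(\nu-1)$. Since $u\ge0$,

$$\frac{dE}{d\zeta}=\Big(\frac S\nu-1\Big)\beta+u\frac{d\beta}{d\zeta}\ge\beta\Big(\frac E{\nu-1}+\nu-S\Big).$$

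As $E(0)=0$ and $S<\nu$ for $\zeta>0$, we get $E>0$, and so $\Lambda>\nu^2$. Class I follows, because (16) is smallest at $R=1$, where it equals (17) with $\rho=1$.

If $\rho\le1/\nu$, then $q_{n+1}/q_n\to\nu$, so again $p_n\to\infty$. The limiting matrix is triangular with diagonal $(1,\nu^2)$, which bounds the growth rate above by $\nu^2$. The reverse bound follows from $\dot y_{n+1}\ge(\nu^2-o(1))\dot y_n$ and $\tau_{n+1}\ge\beta_n\dot y_n$.

Finally, (9) gives $\tau_n\ge g\ge1/(2\epsilon_n)$, which settles the case $r_n\to0$. ∎

### C. Crossover on the HK lattice

**Theorem 3.** *Let $\epsilon_n=\epsilon_0R^n$ with $0<R_0\le R<1$, and put $\xi=1/(1-R)$. With constants depending only on $\nu$ and $R_0$,*

$$\ell(x)\asymp\begin{cases}x^{1/2},&x\le\xi^2,\\ \xi\,(x/\xi^2)^{w(R)},&x\ge\xi^2.\end{cases} \tag{25}$$

*Proof.* Set $r_{-1}=R$. Then $\rho_n=1$, and (19)–(21) hold exactly for all $n\ge0$. Since $q_n\le\nu^n$, (19) gives $2-y_n\le C\nu^n/\xi$. Let $n_0$ be the largest $n$ with $\nu^n\le c_0\xi$, where $c_0$ is a small constant; take $n_0=0$ if there is none. Then $\nu^{n_0}\asymp\xi$.

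For $n<n_0$, both $S(y_n)/\nu$ and $R$ equal $1+O(\nu^n/\xi)$, and these errors have a bounded sum. Hence

$$q_n\asymp\nu^n,\qquad Q_{n_0}\asymp1,\qquad\alpha_n=1+O(\nu^{-n}),\qquad\beta_n\asymp1.$$

The second equation in (15) gives $\dot y_n\ge c\nu^{2(n-k)}\dot y_k$ for $k\le n$. The first then gives $\tau_n\le C\dot y_n$. Inserting this into the second, we find $\dot y_{n+1}=\nu^2\dot y_n[1+O(\nu^n/\xi)]$. Therefore $\tau_n\asymp\dot y_n\asymp\nu^{2n}$ for $n\le n_0$.

For $n\ge n_0$, (20) gives $Q_n\asymp1$. So $S(y_n)=Q_{n+1}/Q_n\asymp1$, and all coefficients in (15) are $\asymp1$. Apply the compactness argument of Lemma 4 to sequences of pairs $(R,n)$ with $n-n_0\to\infty$. It shows that the orbit approaches the fixed point as $n-n_0\to\infty$, uniformly in $R$.

The map (21) is smooth in $R\in[R_0,1]$. Its Jacobian in $(u,y)$ at the fixed point is similar to (24), with eigenvalues $\Lambda>1>\nu/\Lambda$. By the stable manifold theorem the convergence is uniformly exponential. The matrices in (15) thus equal (24) up to entrywise factors $1+O(e^{-c(n-n_0)})$. Hence $\tau_n\asymp\nu^{2n_0}\Lambda^{n-n_0}$, which gives (25). ∎

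### D. Return probability on the HK lattice

Fix $R\in(0,1)$; constants may now depend on $R$. For even $x$, let $P_h(x)=T^x(h,h)$ be the return probability of the chain. By (7) and (25), its flat average over any block of level $n(x)$ is $\asymp x^{-w}$. This proves the relation $\gamma=w$ of [10]. Individual heights behave differently.

**Theorem 4.** *(i) For every fixed $h$,*

$$P_h(x)\asymp x^{-\gamma_1},\qquad\gamma_1=1+\frac{\log R}{\log\Lambda}>w,$$

*with constants that may depend on $h$.*

*(ii) There is $\eta>0$ such that the following holds for large even $x$, in every block of level $n(x)$. All but a fraction $x^{-\eta}$ of the sites satisfy $P_h(x)\le x^{-w-\eta}$. The sites with $P_h(x)\ge x^{-w+\eta}$ nevertheless carry all but a fraction $x^{-\eta}$ of the invariant weight $\psi^2$.*

*Proof.* At level $j$ we have $p_j\asymp q_j\asymp1$, so $f\asymp g\asymp R^{-j}$. Also $\tau_j\asymp\Lambda^j$. The Cauchy–Schwarz inequality and the bound $G(1,k)^2\le g\,G(k,k)$ give

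$$f\tau_j=-\dot f=\sum_kG(1,k)G(k,L)\le\sum_kG(1,k)^2\le g\tau_j.$$

By (8), every level-$j$ block $B$ with first site $c+1$ therefore satisfies

$$m(B)\asymp\psi(c+1)^2(R\Lambda)^j. \tag{26}$$

With $\theta=\pi/(\nu+1)$, (16) gives

$$R\Lambda>R(\Sigma-1)\ge\frac{\nu+1}{2\sin^2\theta}+R\,[(\nu+1)\cot^2\theta-1]\ge\nu.$$

For large $x$ the block $B_n(h)$ starts at site 1, so (7) and (26) prove (i).

For (ii), use (26) and $R\Lambda>\nu$ to fix $i$ such that, in every block, the first of the $\nu^i$ sub-blocks lying $i$ levels lower has at most a fraction $\frac12\nu^{-i}$ of the mass. The mass fractions $\pi_l$ of these sub-blocks then satisfy

$$\sum_l(\pi_l\nu^{-i})^{1/2}=1-\tfrac12\sum_l\big(\pi_l^{1/2}-\nu^{-i/2}\big)^2\le1-c.$$

For a level-$n$ block $B$, put $Y_h=\ell\,\psi(h)^2/m(B)$, so that $P_h(x)\asymp Y_h\,x^{-w}$. Iterating the last inequality gives

$$\mathcal A:=\frac1\ell\sum_{h\in B}Y_h^{1/2}=\sum_{h\in B}\frac{\psi(h)^2}{m(B)}\,Y_h^{-1/2}\le(1-c)^{\lfloor n/i\rfloor}.$$

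By Markov's inequality, the sites with $Y_h\ge\mathcal A$ form a fraction at most $\mathcal A^{1/2}$ of $B$. Likewise, those with $Y_h\le1/\mathcal A$ carry a fraction at most $\mathcal A^{1/2}$ of the mass. Since $\mathcal A$ is bounded by a negative power of $x$, (ii) follows. ∎

## V. Discussion

For $\nu=2$ and $3$, (16) gives $\Sigma=2(R+1/R+1/2)$ and $\Sigma=4(R+1/R+1)$, which reproduce the exponents of [10]. Theorems 1 and 3 show that they govern every moment, from every starting height, with no logarithmic corrections. Theorem 2 shows that they depend on the couplings only through $\nu$ and the limiting ratio $R$. At fixed $R$, $w$ tends to $1/3$ as $\nu\to\infty$.

The bounds also apply to the strip geometry of [10]. The constants in Theorem 1 do not depend on the weights, so we may let $\epsilon_N=\epsilon_{N+1}=\cdots$ tend to zero. This isolates a strip of width $\nu^N$. The function $\psi$ becomes its Perron vector, and $X$ becomes the height process of an infinitely long interface. As $N\to\infty$, each $\tau_n$ of the strip converges to (2). Since (6) is uniform in the starting height, it holds for the equilibrium height differences in the thermodynamic limit.

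The jump of $w$ at $R=1$ occurs in every base. By (25) it is a crossover at length $(1-R)^{-2}$, with scaling variable $(1-R)x^{1/2}$, as the value $\Phi=1/2$ suggests. The exponents skipped by the jump are realized in class II: as $\rho$ decreases from 1 to $1/\nu$, $w$ passes continuously from $w(1^-)$ to $1/2$. Together with class I and the case $r_n\to0$, every value in $[0,1/2]$ occurs.

For $\nu=2$, (17) reduces to $\Sigma=2+2\rho+1/\rho$. In that case (21) is the trace map of the hierarchical potential [5,6], and the threshold $\rho=1/2$ is the counterpart of the one predicted in [5].

All our results concern the directed-walk model of the interface. We have not treated overhangs, the amplitudes in (6), or real-time quantum evolution under $T$.
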